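# Node Unique Label Cover Is as Easy as Sparse Binary CSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fastest known algorithm for Node Unique Label Cover with $k$ deletions and alphabet size $q$ takes time $O(q^{2k}km)$. We reduce the problem deterministically, in time $(\log 2q)^{O(k)}q^2(n+m)$, to $(\log 2q)^{O(k)}$ instances of binary CSP over the same alphabet, each with at most $k$ binary constraints. This gives a linear-time algorithm with parameter dependence $2^{O(k)}q^{0.174k+O(1)}$. A recent pathwidth bound lowers $0.174$ to $0.146$. With the recent subexponential algorithms for sparse CSP, the base of the exponential for a fixed alphabet drops from $q^2$ to $(\log 2q)^{O(1)}$. We also give a simple linear-time algorithm with base $2q+1$.

## 1. Introduction

An instance of **Node Unique Label Cover** consists of:

- a simple graph $G=(V,E)$ with $n$ vertices and $m$ edges;
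- an alphabet $\Sigma$ of size $q\ge2$ and an integer $k\ge1$;
- for each edge $uv$, permutations $\pi_{uv}=\pi_{vu}^{-1}$ of $\Sigma$, given as tables.

A set $D\subseteq V$ is *good* if some map $\phi:D\to\Sigma$ satisfies $\phi(v)=\pi_{uv}(\phi(u))$ on every edge of $G[D]$. A set $X$ is a *solution* if $V\setminus X$ is good. The task is to find a solution of size at most $k$, or to report that none exists. We write $\|G\|=n+m$. Logarithms are binary, and all our algorithms are deterministic.

### Previous results

| Authors | Running time |
|---|---|
| Chitnis, Cygan, Hajiaghayi, Pilipczuk, Pilipczuk [1] | $q^{O(k^2)}n^4\log n$ |
| Iwata, Wahlström, Yoshida [4] | $q^{2k}n^{O(1)}$ |
| Lokshtanov, Ramanujan, Saurabh [9] | $q^{O(qk)}(n+m)$ |
| Iwata, Yamaguchi, Yoshida [5] | $O(q^{2k}km)$ |

To our knowledge, $q^{2k}$ is the best previous dependence on $k$ and $q$, even if any polynomial in $n$ is allowed. The paper [4] also notes a dependence of $4^kq^c$, where $c$ is the number of components left by an optimal solution. For vertex deletion, $c$ is not bounded in terms of $k$.

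### New results

A *$(k,q)$-CSP* has at most $k+1$ variables over a domain of size $q$, arbitrary unary constraints, and at most $k$ binary constraints, all given as tables. Let $\mathrm{CSP}(k,q)$ be the time needed to find a satisfying assignment or report that there is none. Put
$$d=\min\{k,\lceil\log q\rceil\},\qquad L=d+2.$$

**Theorem 1.** Node Unique Label Cover can be solved in time
$$L^{O(k)}\bigl(q^2\|G\|+\mathrm{CSP}(k,q)\bigr).$$

**Corollary 2.**

(a) For every fixed $\gamma>13/75$, such as $\gamma=0.174$, the problem can be solved in time
$$L^{O(k)}q^2\|G\|+2^{O(k)}q^{\gamma k+O(1)}\ \le\ 2^{O(k)}q^{\gamma k+O(1)}\|G\|.$$

(b) Using the pathwidth bound of Gaspers [3], the same holds for every fixed $\gamma>7/48$, such as $\gamma=0.146$.

(c) Using the sparse CSP algorithm in [7, Theorem 2.2], for $q\le k^{O(1)}$ the problem can be solved in time $L^{O(k)}\bigl(\|G\|+q^{O(k/\sqrt{\log k})}\bigr)$. For $q\le2^{\sqrt{\log k}}$ this is $(\log 2q)^{O(k)}\|G\|$.

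Only parts (b) and (c) rely on recent preprints. Because of the hidden constants, these bounds improve on $q^{2k}$ only for sufficiently large $q$. The next theorem improves the base for every $q\ge3$. We claim no improvement for $q=2$.

**Theorem 3.** Node Unique Label Cover can be solved in time $(2q+1)^{k+1}k^{O(1)}\|G\|$.

Theorem 1 also has a converse. Together they show that the best coefficient of $k$ in the exponent of $q$ is the same for the two problems, up to a factor of four.

**Proposition 4.** If Node Unique Label Cover can be solved in time $f(k)q^{\gamma k}(q\|G\|)^{O(1)}$, then $\mathrm{CSP}(k,q)\le f'(k)q^{4\gamma k+O(1)}$ for some function $f'$.

**Lists.** The formulation in [9] also gives each vertex a list $\tau(v)\subseteq\Sigma$ of allowed labels. To remove lists, add two new labels and attach a triangle $vv'v''$ to every vertex $v$. Two of its edges carry the identity. The third carries a permutation whose set of fixed points is exactly $\tau(v)$. Deleting $v$ is at least as good as deleting $v'$ or $v''$, so the optimum is unchanged. Hence our bounds hold with lists, with $q+2$ in place of $q$.

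**Overview.** We first reduce to the case where a solution $T$ of size $k+1$ is known. For an unknown solution $X$, only the components of $G-X$ that meet $T$ need new labels. Each of them becomes a CSP variable.

The main new tool is Lemma 10, which cheaply narrows every vertex to two candidate labels. We apply it twice. With component names as labels, it cuts $G$ into pieces that each involve at most two variables. With the real labels, it expresses the labels on the borders of these pieces as functions of the variables.

## 2. Labelings and the half-integral relaxation

We write $N(\cdot)$ and $N[\cdot]$ for the open and closed neighborhoods of a set. Subsets of good sets are good. We often use the following observation.

> **(O)** If $D$ is good and $X'$ is a solution of $G-N[D]$, then $X'\cup N(D)$ is a solution of $G$. In particular, every minimum solution $X$ satisfies $|X\cap N[D]|\le|N(D)|$.

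As in [9], let $H$ be the graph on $V\times\Sigma$ with the edges $(u,a)(v,\pi_{uv}(a))$. Neighborhoods of sets $R\subseteq V\times\Sigma$ are taken in $H$, and $R_v=\{a:(v,a)\in R\}$.

A *labeling* is a set $\phi\subseteq V\times\Sigma$ such that $|N[\phi]_v|=1$ whenever $\phi_v\ne\emptyset$. Equivalently, it is a partial map $V\to\Sigma$ that satisfies all edges inside its domain $V(\phi)$. Define its boundary and its cost by
$$\partial\phi=N(V(\phi)),\qquad c_\phi(v)=\min\{2,|N(\phi)_v|\},\qquad c(\phi)=\sum_v c_\phi(v).$$
The function $c_\phi$ is positive exactly on $\partial\phi$, so $|\partial\phi|\le c(\phi)\le2|\partial\phi|$.

Let $\beta$ be a labeling and let $U\subseteq V$. An *extension* of $(\beta,U)$ is a labeling $\phi\supseteq\beta$ with $\partial\phi\cap U=\emptyset$. Let $\lambda(\beta,U)$ be the minimum cost of an extension, or $\infty$ if there is none. We omit $U$ when it is empty.

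A set $R\supseteq\beta$ is *rooted* if every component of $H[R]$ meets $\beta$. Discarding the other components of an extension gives a rooted extension of no greater cost. An extension is *farthest* if it is inclusion-maximal among the rooted extensions of minimum cost.

We use the following algorithm of Iwata, Yamaguchi and Yoshida [5, Sections 2–4]. Suppose labels are prescribed on a set $A$. A walk with both ends in $A$ is *conflicting* if propagating the label of its first vertex contradicts the label of its last vertex. A *cover* is a function $x:V\to\{0,\frac12,1\}$ that gives every conflicting walk weight at least 1, counting repeated vertices with multiplicity. Its *reach* is the set of vertices reachable from $A$ by walks of weight 0. In time $O((h+1)\|G\|)$, their algorithm either finds that no cover has weight at most $h$, or returns a minimum cover whose reach is inclusion-maximal among minimum covers.

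In our notation this gives the following.

**Lemma 5.** Given $\beta$, $U$ and $h\ge0$, in time $(h+2)^{O(1)}\|G\|$ we can either conclude that $\lambda(\beta,U)>2h$ or find a farthest extension.

*Proof.* Replace each vertex of $V(\beta)\cup U$ by $2h+1$ nonadjacent twins, and prescribe $\beta$ on the twins of $V(\beta)$. A cover of weight at most $h$ vanishes on some twin of each such vertex. Conflicting walks can be rerouted through these twins, so setting all twins to 0 preserves the cover. The algorithm of [5] therefore optimizes over the covers of $G$ that vanish on $V(\beta)\cup U$.

Let $x$ be such a cover. Propagating labels along walks of weight 0 gives a rooted labeling $\phi$ whose domain is the reach of $x$. Every vertex of $\partial\phi$ has positive weight, so $\phi$ is an extension. A vertex $v$ with $|N(\phi)_v|\ge2$ occurs once on a conflicting walk whose other vertices have weight 0. Hence $c_\phi\le2x$.

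Conversely, let $\phi$ be an extension. A conflicting walk either visits $\partial\phi$ at least twice or passes through a vertex with $c_\phi(v)=2$. So $c_\phi/2$ is a cover vanishing on $V(\beta)\cup U$. If $\phi$ is rooted, the reach of this cover is $V(\phi)$. Thus minimum covers of maximal reach give farthest extensions. ∎

The next lemma is the LP-branching of [4, 5]. We include a proof because we need the local guarantee (b).

**Lemma 6.** Given a labeling $\alpha$ and $h\ge0$, in time $(1+2^{2h-\lambda(\alpha)})(h+2)^{O(1)}\|G\|$ we can list labelings $\phi\supseteq\alpha$ with $|\partial\phi|\le h$ such that:

(a) for each $j$, at most $4^j$ listed labelings have $|\partial\phi|=j$;

(b) if $|X|\le h$ and $\alpha$ is contained in a labeling with domain $V\setminus X$, then the domain $D$ of some listed labeling satisfies $|N(D)|\le|X\cap N[D]|$.

*Proof.* A node of the search tree is a pair $(Y,\beta)$ with $Y\subseteq\partial\beta$. The root is $(\emptyset,\alpha)$. At a node we work in $G-Y$ and put $P=2|Y|+\lambda(\beta)$.

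Discard the node if $P>2h$. Otherwise compute a farthest extension $\phi$ and put $Y'=Y\cup\{v:c_\phi(v)=2\}$.

- If no vertex has $c_\phi(v)=1$, list $\phi$. Its boundary in $G$ is $Y'$, and $P=2|Y'|$.
- Otherwise pick $w$ with $N(\phi)_w=\{a\}$. Create the children $(Y'\cup\{w\},\phi)$ and $(Y',\phi\cup\{(w,a)\})$.

Let $\chi$ be a rooted minimum-cost extension at a child. It is also a rooted extension of $\beta$ in $G-Y$. Measuring its cost there, we get
$$P_{\rm child}\ge2|Y|+c(\chi)\ge P.$$
If $\chi\ne\phi$, the second inequality is strict because $\phi$ is farthest. If $\chi=\phi$, we are at the first child, and the first inequality is strict because $c_\phi(w)=1$. So $P$ increases along every edge of this binary tree. This proves (a) and the time bound.

For (b), we follow a branch on which there are a set $X'$ and a labeling $\psi\supseteq\beta$ with domain $V\setminus X'$, such that
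$$|X'|\le|X|,\qquad X'\supseteq Y\cup(X\setminus V(\beta)).$$
This holds at the root. It implies $P\le2|X'|\le2h$, so the node is not discarded. Put $D=V(\phi)$, $\rho=\phi\cap\psi$, and
$$B=\{v\in\partial\phi\setminus X':N(\phi)_v\ne\{\psi(v)\}\}.$$
We compare $c_\rho$ with $c_\phi$, using $N[\rho]\subseteq N[\phi]\cap N[\psi]$.

- For $v\in D$ we have $c_\rho(v)\le1$, and $c_\rho(v)=0$ unless $v\in X'$.
- For $v\notin D$ we have $c_\rho(v)\le c_\phi(v)$. The inequality is strict for $v\in B$, because then $N(\rho)_v\subseteq N(\phi)_v\cap\{\psi(v)\}$.

Since $\rho\supseteq\beta$, we have $c(\rho)\ge c(\phi)$. Hence $|B|\le|X'\cap D|$.

So $X''=(X'\setminus D)\cup B$ is no larger than $X'$, and it contains $Y'\cup(X\setminus D)$. Using $\phi$ on $D$ and $\psi$ elsewhere gives a labeling with domain $V\setminus X''$. If the node has children, then either $w\in X''$ or $w$ has label $a$, so the invariant passes to one child. Otherwise $\phi$ is listed and $X''\supseteq N(D)\cup(X\setminus N[D])$, which gives (b). ∎

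## 3. Reduction to compression

In the *compression problem*, we are additionally given a solution $T$ of size $k+1$. Iterative compression [10] normally needs $n$ calls to this problem. As in the algorithm for Odd Cycle Transversal in [8], we avoid this by first computing an approximate solution.

**Lemma 7.** Node Unique Label Cover reduces, in time $qk^{O(1)}\|G\|$, to at most $2k^2$ calls to the compression problem on induced subgraphs of $G$.

*Proof.* We build a solution $W$ in rounds. Each round first removes all good components. This takes time $O(q\|G\|)$, by trying all labels at one vertex of each component.

If the graph is now empty, stop. Otherwise pick a vertex $v$ and set $D=\emptyset$ and $B=\{v\}$. For each $a\in\Sigma$ in turn, run the following loop.

> While there is a labeling $\alpha$ with domain $B$, with $\alpha(v)=a$ and $\lambda(\alpha)\le2k$: compute a farthest extension $\phi$ of $\alpha$, and set $D=V(\phi)$ and $B=N[D]$.

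The set $B$ only grows and stays connected, so $\alpha$ is unique and is found by propagation. The component of $v$ is not good, so $N(D)\ne\emptyset$ after each iteration. The next $\alpha$ for the same $a$ therefore properly contains the farthest extension $\phi$, and has a larger value of $\lambda$. Hence there are at most $2k+1$ iterations per label.

The final set $B$ meets every solution $X$ of size at most $k$. Otherwise, take a labeling $\psi$ of the current graph minus $X$. It has cost at most $2k$, and its domain contains every set $B$ that occurred in this round. So the loop for $a=\psi(v)$ could not have stopped.

End the round by adding the at most $2k$ vertices of $B\setminus D$ to $W$ and removing $B$ from the graph. The sets $B$ from different rounds are disjoint, so we reject if more than $k$ of them arise. Otherwise $|W|\le2k^2$, and $W$ is a solution by (O).

Now start from $G-W$ with the empty solution. Reinsert the vertices of $W$ one at a time, adding each to the current solution. Compress whenever the solution reaches size $k+1$, and reject if compression fails. ∎

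**Proof of Theorem 3.** We solve the compression problem. Try every $Y\subsetneq T$ and every labeling $\alpha$ with domain $T\setminus Y$. Put $h=k-|Y|$, and look in $G-Y$ for a labeling $\phi\supseteq\alpha$ with $|\partial\phi|\le h$.

Any such $\phi$ gives the solution $Y\cup\partial\phi$, since the remaining unlabeled vertices avoid $T$. Conversely, a solution $X$ of size at most $k$ gives such a $\phi$ for $Y=X\cap T$.

We distinguish two cases, as is done for Multiway Cut in [2]. If $\lambda(\alpha)\le h$, Lemma 5 already returns a suitable $\phi$. Otherwise Lemma 6 finds one, if one exists, in time $2^hk^{O(1)}\|G\|$. Finally,
$$\sum_{Y\subsetneq T}q^{|T\setminus Y|}\,2^{k-|Y|}\le(2q+1)^{k+1}.\qquad∎$$

## 4. Two candidate labels per vertex

This section applies to any nonempty alphabet. We use the standard submodular inequality for neighborhoods, which holds separately for each $v$:
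$$|N(R\cap Q)_v|+|N(R\cup Q)_v|\le|N(R)_v|+|N(Q)_v|.\tag{1}$$

For $R\subseteq V\times\Sigma$, put
$$R^\circ=\{(v,a)\in R:|N[R]_v|=1\}.$$
This set is a labeling. The operation is a vertex analogue of the normalization of cuts in [4].

**Lemma 8.** For every $v$ we have $|N(R^\circ)_v|\le|N(R)_v|$. If $|R_v|=1$, then $|N(R^\circ)_v|\le1$. If $|R_v|\ge2$, then $N(R^\circ)_v=\emptyset$.

*Proof.* Let $b\in N(R^\circ)_v$. Then $v$ has a neighbor $u$ with $R_u=N[R]_u=\{\pi_{vu}(b)\}$. Since $\pi_{vu}(R_v)\subseteq N[R]_u$, we get $R_v\subseteq\{b\}$. This proves the last two claims.

If $R_v=\emptyset$, then $b\in N(R)_v$. If $R_v=\{b\}$, then $N(R)_v\ne\emptyset$, because $(v,b)\notin R^\circ$. This proves the first claim. ∎

Fix $(\beta,U)$ with $\lambda=\lambda(\beta,U)<\infty$. A *side* is a set $R\supseteq\beta$ such that
$$N[R]_v\subseteq\{\beta(v)\}\ \text{ for }v\in V(\beta),\qquad N(R)_u=\emptyset\ \text{ for }u\in U.$$
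Let $\kappa$ be the minimum of $|N(R)|$ over all sides. A side attaining it is *minimum*.

Every extension is a side. If $R$ is a side, then $R^\circ$ is an extension of cost at most $|N(R)|$, by Lemma 8. Hence $\lambda\le\kappa$.

Sides are closed under union and intersection. By (1), so are minimum sides. The rooted part of a minimum side is again a minimum side. So there is a unique largest rooted minimum side, which we call the *canonical side*.

The canonical side is the source side of the farthest minimum vertex cut in $H$ between $\beta$ and $(V(\beta)\times\Sigma)\setminus\beta$, where vertices over $V(\beta)\cup U$ cannot be cut. Augmenting paths find it in time $O((\kappa+1)q\|G\|)$.

Call a vertex $y$ *rigid* if $y\in\partial\phi$ for every minimum-cost extension $\phi$. Equivalently, $\lambda(\beta,U\cup\{y\})>\lambda$. We can find a rigid vertex, if there is one, by applying Lemma 5 to test the at most $\lambda$ boundary vertices of one minimum-cost extension.

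**Lemma 9.** If no vertex is rigid, then $\kappa=\lambda$, and the canonical side $R$ satisfies $|N[R]_v|\le2$ for every $v$.

*Proof.* Let $\phi$ and $\psi$ be extensions. Then $\rho=\phi\cap\psi$ and $\chi=(\phi\cup\psi)^\circ$ are extensions. We claim that
$$c_\rho(v)+c_\chi(v)\le c_\phi(v)+c_\psi(v)\quad\text{for all }v.$$
If $|N(\phi)_v|$ and $|N(\psi)_v|$ are both at most 2, this follows from (1) and Lemma 8. Otherwise, by symmetry, assume $c_\phi(v)=2$.

- If $v\notin V(\psi)$, then $c_\rho(v)\le c_\psi(v)$ and $c_\chi(v)\le2$.
- If $v\in V(\psi)$, then $c_\rho(v)\le1$, and $c_\chi(v)\le1$ by Lemma 8.

This proves the claim. It follows that minimum-cost extensions are closed under intersection. Let $\rho$ now denote the smallest one.

If $|N(\rho)_v|\ge2$, then $v$ lies on the boundary of every labeling containing $\rho$, so $v$ is rigid. There is no such vertex. Therefore $\kappa\le|N(\rho)|=c(\rho)=\lambda$, and $\kappa=\lambda$.

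We now have $\lambda\le c(R^\circ)\le|N(R)|=\lambda$. The middle inequality holds separately at each vertex, so $c_{R^\circ}(v)=|N(R)_v|$ for every $v$. By Lemma 8, $|N(R)_v|$ is therefore at most $2$, $1$, $0$ when $|R_v|$ equals $0$, $1$, $2$, respectively.

Thus $|R_v|\le2$ implies $|N[R]_v|\le2$. That in turn implies $|R_u|\le2$ for every neighbor $u$ of $v$. Since $|R_v|=1$ on $V(\beta)$, the bound spreads through every component of $G$ that meets $V(\beta)$. Over the other components $R$ is empty, because it is rooted. ∎

Suppose now that $\Sigma$ is partitioned into *classes* $\Sigma_1,\dots,\Sigma_p$, each mapped to itself by every $\pi_{uv}$. Write $R^i=R\cap(V\times\Sigma_i)$.

**Lemma 10 (covering lemma).** Let $\alpha$ be a labeling and let $h,b\ge0$ be integers. Call a rooted extension $\psi$ of $\alpha$ a *target* if
$$|\partial\psi|\le h\quad\text{and}\quad\min\{2h,|N(\psi^i)|\}\le b\ \text{ for all }i.$$
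In time $(b+2)^{O(h+p)}q\|G\|$ we can list $(b+2)^{O(h+p)}$ pairs $(Y,R)$, with $R\subseteq(V\setminus Y)\times\Sigma$, such that:

(a) in the instance $G-Y$, we have $|N(R)|\le2h$ and $|N[R]_v|\le2$ for every $v$;

(b) for every target $\psi$, some listed pair has $Y\subseteq\partial\psi$ and $\psi\subseteq R$.

*Proof.* We describe a branching algorithm. Its state is a triple $(Y,U,\beta)$, initially $(\emptyset,\emptyset,\alpha)$. In addition, each class is either *open* or *closed*, and a closed class $i$ has a stored set $Q_i$. Initially all classes are open. Neighborhoods, sides, rigidity, $\lambda$ and $\kappa$ refer to $(\beta,U)$ in $G-Y$.

Discard a state if $2|Y|+\lambda>2h$. Otherwise proceed as follows.

1. If there is a rigid vertex $y$, branch into adding $y$ to $Y$ and adding $y$ to $U$.
2. Otherwise compute the canonical side $R$. If all classes are closed, list $(Y,R)$ and stop this branch. If not, take the first open class $i$. Discard the state if $|N(R^i)|>b$. Otherwise branch into the following options:
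   - close $i$ and store $Q_i=R^i$;
   - choose $r\in N(R^i)$ such that $\beta\cup\{r\}$ is a labeling, and add $r$ to $\beta$.

An *update at $v$* is the addition of $v$ to $Y$ or $U$, or of a pair $(v,a)$ to $\beta$. Just before an update at $v$, we reopen every closed class $j$ with $N[Q_j]_v\ne\emptyset$.

Property (a) follows from Lemma 9. It remains to bound the depth and to prove (b).

*Claim: whenever step 2 computes $R$, every closed class $i$ satisfies $Q_i\subseteq R^i$.*

The graph $H$ has no edges between different classes. Call $Q\subseteq(V\setminus Y)\times\Sigma_i$ an *$i$-side* if it contains $\beta^i$ and satisfies the two neighborhood conditions in the definition of a side. A side is then an independent choice of one $i$-side for each $i$. Hence $R^i$ is the largest rooted minimum $i$-side.

Since class $i$ was last closed, $\beta^i$ has not changed, and no update has occurred at a vertex $v$ with $N[Q_i]_v\ne\emptyset$. So a subset of $Q_i$ is an $i$-side now if and only if it was one at the time of closing, and its neighborhood is unchanged.

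In particular, $Q_i$ and $Q_i\cap R^i$ are $i$-sides at both times. As $Q_i$ was minimum when it was stored, $|N(Q_i\cap R^i)|\ge|N(Q_i)|$. By (1), $Q_i\cup R^i$ is now a rooted minimum $i$-side. So it equals $R^i$, which proves the claim.

*Number of updates.* Consider $P=3|Y|+\lambda$. It is at most $3h$ in every state that is not discarded. Both branches of step 1 increase $P$. Indeed, deleting $y$ lowers $\lambda$ by at most 2, and adding $y$ to $U$ raises $\lambda$ by rigidity.

Adding $r$ to $\beta$ does not decrease $\lambda$, and it strictly increases $\kappa$. To see the latter, note that a new side is also an old side. If it were a minimum old side, then the rooted part of its union with $R$ would be a minimum old side containing $R\cup\{r\}$. This contradicts the maximality of $R$.

Before the addition we had $\kappa=\lambda$. So either $\lambda$ increases, or afterwards $\kappa>\lambda$, in which case step 1 comes next by Lemma 9. Thus $P$ never decreases, and at least one of any two consecutive updates increases it. A branch therefore has at most $6h+2$ updates.

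*Number of closings.* By the claim, the stored sets of all closed classes lie in the most recently computed $R$. That set satisfied $|N[R]_v|\le2$, and later deletions only shrink neighborhoods. Hence each update reopens at most two classes. A branch therefore has at most $p+2(6h+2)$ closings.

The search tree thus has depth $O(h+p)$, and each node has at most $b+2$ children. Each node takes time $(h+2)^{O(1)}q\|G\|$. This gives the stated bounds.

*Property (b).* Fix a target $\psi$, with $\partial\psi$ taken in $G$. We follow a branch on which
$$Y\subseteq\partial\psi,\qquad U\cap\partial\psi=\emptyset,\qquad\beta\subseteq\psi,\qquad\psi^i\subseteq Q_i\ \text{ for every closed }i.$$
Under these conditions, $\psi$ is an extension in $G-Y$ of cost at most $2(h-|Y|)$. Also, $\psi^i$ is an $i$-side, so in step 2 we have $|N(R^i)|\le\min\{2h,|N(\psi^i)|\}\le b$. Hence the state is never discarded.

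In step 1, branch according to whether $y\in\partial\psi$. In step 2, close $i$ if $\psi^i\subseteq R^i$. Otherwise, since every component of $H[\psi^i]$ meets $\alpha\subseteq R$, there is some $r\in\psi\cap N(R^i)$, and we add it to $\beta$. The branch ends with all classes closed, and then $\psi\subseteq R$ by the claim. ∎

## 5. Removing components with large boundary

The cost of Lemma 10 depends on $b$, so we first arrange that the relevant components have small boundaries. A component with more than $\log q$ boundary vertices uses enough of the budget to pay for guessing its label directly.

A vertex is *light* for a solution $X$ if it belongs to $X$, or if its component $C$ in $G-X$ satisfies $|N(C)|\le d$.

**Lemma 11.** Given a solution $T$ of size $k+1$, in time $2^{O(k)}q\|G\|$ we can list $2^{O(k)}$ pairs $(G',B)$, where $G'$ is an induced subgraph of $G$ and $|B|\le k$, such that:

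(a) if $X'$ is a solution of $G'$, then $X'\cup B$ is a solution of $G$;

(b) if $G$ has a solution of size at most $k$, then for some pair, $G'$ has a solution of size at most $k-|B|$ for which all vertices of $T\cap V(G')$ are light.

*Proof.* Start with $(G,\emptyset)$ and process the vertices $t\in T$ in a fixed order. One branch skips $t$. If $t\in V(G')$, we also apply Lemma 6 to $G'$ with $\alpha=\{(t,a)\}$ and $h=k-|B|$, for every $a\in\Sigma$. For each listed domain $D$ with $|N(D)|>d$, we branch to $(G'-N[D],\,B\cup N(D))$. After all of $T$ has been processed, we list the current pair. Property (a) follows from (O).

Let $j_t$ be the number of vertices added to $B$ at $t$. There are $2^{O(k)}$ sequences $(j_t)_{t\in T}$ with sum at most $k$. If $j_t>0$, then $d<j_t\le k$, so $d=\lceil\log q\rceil$. By Lemma 6(a), the number of choices at $t$ is then at most $q4^{j_t}\le8^{j_t}$. This gives the bounds on the size of the list and the time.

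For (b), we follow a branch on which $G'$ has a minimum solution $X$ with $|X|\le k-|B|$, such that all processed vertices remaining in $G'$ are light. If the next vertex $t$ is light or absent, skip it.

Otherwise $t\notin X$. Let $a$ be its label in a labeling of $G'-X$. By Lemma 6(b), some listed domain $D\ni t$ has $|N(D)|\le|X\cap N[D]|$. By (O),
$$X^*=(X\setminus N[D])\cup N(D)$$
is also a minimum solution.

If $|N(D)|>d$, take the branch for $D$. By (O), $X\setminus N[D]$ is a minimum solution of $G'-N[D]$, and it fits the remaining budget. Components and their neighborhoods only shrink, so light vertices stay light.

If $|N(D)|\le d$, skip $t$ and replace $X$ by $X^*$. All vertices of $N[D]\cup X$, including $t$, are light for $X^*$. Consider any other vertex that was light for $X$, with component $C$ in $G'-X$. Its component $C'$ in $G'-X^*$ is contained in $C$. Applying (O) to the good set $C$ gives
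$$|N(C')|\le|X^*\cap N[C]|\le|N(C)|\le d.$$
So this vertex also stays light. ∎

## 6. Building the CSP

**Lemma 12.** Let $T$ be a solution with $|T|\le k+1$, and let $0\le k'\le k$. In time $L^{O(k)}q^2\|G\|$ we can construct $L^{O(k)}$ instances of $(k,q)$-CSP such that:

(a) a satisfying assignment of any of them yields, within the same time bound, a solution of size at most $k'$;

(b) if there is a solution of size at most $k'$ for which all vertices of $T$ are light, then one of them is satisfiable.

*Proof.* We may assume $|T|>k'$, since otherwise $T$ itself is the required solution. Compute a labeling $\psi_0$ with domain $V\setminus T$.

To *guess* an object means to enumerate all possibilities for it. We describe the correct guesses in terms of a solution $X$ as in (b) and a labeling $\psi$ with domain $V\setminus X$. We choose $\psi$ to agree with $\psi_0$ on the components of $G-X$ that avoid $T$.

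**Step 1: variables.** Guess a nonempty independent set $S\subseteq T$. The correct $S$ consists of one vertex from each component of $G-X$ that meets $T$. Let $C_s$ be the component containing $s\in S$. The CSP has one variable $x_s$ for each $s\in S$, with intended value $\psi(s)$.

**Step 2: locating the components.** Consider an auxiliary instance on $G$ with alphabet $S$, identity permutations, and singleton classes. Apply Lemma 10 to it with $\alpha=\{(s,s):s\in S\}$, $h=k$ and $b=d$. By lightness, the labeling that maps each $C_s$ to $s$ is a target.

Guess a listed pair $(Y,R)$, which has $L^{O(k)}$ possibilities. Put $W_s=\{v:(v,s)\in R\}$. For the correct guess, $Y\subseteq X$ and $C_s\subseteq W_s$. From now on we work in $G_1=G-Y$. For every guess, Lemma 10(a) gives
$$\sum_{s\in S}|N(W_s)|\le2k,\qquad\text{and each vertex lies in at most two sets }N[W_s].\tag{2}$$

Put
$$Z=(T\setminus Y)\cup\bigcup_{s\in S}N(W_s),$$
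so that $|Z|\le3k+1$. Guess a *type* for each $z\in Z$:

- *deleted*, meaning that $z\in X$;
- *free*, meaning that the component of $z$ in $G-X$ avoids $T$, allowed only if $z\notin T$;
- $s\in S$, meaning that $z\in C_s$, allowed only if $z\in W_s$.

By (2), each vertex has at most four options. Discard the guess if two adjacent nondeleted vertices of $Z$ have different types.

**Step 3: labels on $Z$.** Guess the numbers $d_s=|N(C_s)|\le d$. Since $N(C_s)\subseteq X\cap N[W_s]$, (2) gives $\sum_sd_s\le2k$. So there are $2^{O(k)}$ possibilities.

For each $s\in S$ and $a\in\Sigma$, apply Lemma 10 to $G_1$ with the original alphabet and permutations. Use a single class, $\alpha=\{(s,a)\}$, $h=d_s$ and $b=2d_s$. Denote the second coordinates of the listed pairs by $R(s,a,1),R(s,a,2),\dots$. Each list has length $L^{O(d_s+1)}$.

For $a=\psi(s)$, the restriction of $\psi$ to $C_s$ is a target. Guess an index $i_s$ such that $R(s,\psi(s),i_s)$ contains this restriction. Only the index is guessed, not the label $\psi(s)$. The number of possibilities is $\prod_sL^{O(d_s+1)}=L^{O(k)}$.

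Fix an order on $\Sigma$. For each $z$ of type $s$, guess whether $\psi(z)$ is the first or the second element of $R(s,\psi(s),i_s)_z$. This set has at most two elements. For every $a\in\Sigma$, let $f_z(a)$ be the element of $R(s,a,i_s)_z$ in the guessed position, if it exists. For correct guesses, $f_z(\psi(s))=\psi(z)$.

An assignment to the variables now *prescribes* labels on the nondeleted vertices of $Z$. A vertex $z$ of type $s$ gets $f_z(x_s)$, and a free vertex $z$ gets $\psi_0(z)$.

**Step 4: pieces and budgets.** For a component $K$ of $G_1-Z$, let $\sigma(K)$ be the set of $s\in S$ such that $K$ has a neighbor of type $s$.

If $s\in\sigma(K)$, then $K$ meets $N[W_s]$. Since $K$ is connected and avoids $N(W_s)\subseteq Z$, it follows that $K\subseteq W_s$. Hence $|\sigma(K)|\le2$ by (2).

For each set $\sigma$ that occurs, let $V_\sigma$ be the union of the components $K$ with $\sigma(K)=\sigma$. Let $A_\sigma\subseteq Z$ be the set of nondeleted neighbors of $V_\sigma$.

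For correct guesses, a component $K$ with $\sigma(K)=\{s,t\}$ and $s\ne t$ contains a vertex of $X$. Otherwise it would connect $C_s$ to $C_t$. So we discard the guess if more than $k$ two-element sets $\sigma$ occur.

At most $2k+2$ sets $\sigma$ then occur in total. Guess nonnegative integers $k_\sigma$ with
$$|Y|+|\{z\in Z:z\text{ is deleted}\}|+\sum_\sigma k_\sigma\le k'.\tag{3}$$
There are $2^{O(k)}$ possibilities. The correct values are $k_\sigma=|X\cap V_\sigma|$.

**Step 5: constraints.** The CSP has two kinds of constraints.

- For each $s\in S$: the prescribed labels on the vertices of type $s$ are defined and form a labeling.
- For each $\sigma$: the prescribed labels on $A_\sigma$ are defined and extend to a labeling with domain $(A_\sigma\cup V_\sigma)\setminus X_\sigma$, for some $X_\sigma\subseteq V_\sigma$ with $|X_\sigma|\le k_\sigma$.

The first kind is unary. The second kind involves only the variables $x_s$ with $s\in\sigma$. For $\sigma=\emptyset$ it always holds, as witnessed by $\psi_0$. So we have a $(k,q)$-CSP.

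To compute a table entry of the second kind, first check that the prescribed labels form a labeling $\alpha$ with domain $A_\sigma$. Then apply Lemma 6 to $G[A_\sigma\cup V_\sigma]$ with $\alpha$ and $h=k_\sigma$. If the constraint holds, the list is nonempty by Lemma 6(b). Conversely, any listed $\phi$ gives a witness $X_\sigma=\partial\phi$. The vertices outside $V(\phi)\cup\partial\phi$ can be labeled by $\psi_0$, because $V_\sigma\cap T=\emptyset$.

Each table has at most $q^2$ entries, and there are $L^{O(k)}$ guesses in all. Step 3 makes $q|S|$ calls to Lemma 10, each taking time $L^{O(k)}q\|G\|$. The total time is therefore $L^{O(k)}q^2\|G\|$.

**Correctness.** For correct guesses, the assignment $x_s=\psi(s)$ prescribes the labels of $\psi$, so it satisfies every constraint. This proves (b).

For (a), take a satisfying assignment for any guess. Delete $Y$, the vertices of $Z$ of deleted type, and the witness sets $X_\sigma$. By (3), at most $k'$ vertices are deleted. Use the prescribed labels on the rest of $Z$, and the witness labelings on the sets $V_\sigma\setminus X_\sigma$.

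A remaining edge inside $Z$ joins two vertices of the same type. It is satisfied by $\psi_0$ or by a constraint of the first kind. Every other remaining edge lies inside some $A_\sigma\cup V_\sigma$, and it is satisfied by the witness for $\sigma$. ∎

**Proof of Theorem 1.** By Lemma 7, it suffices to solve at most $2k^2$ compression instances. Apply Lemma 11 to each. For every listed pair $(G',B)$, apply Lemma 12 to $G'$, with the solution $T\cap V(G')$ and $k'=k-|B|$. Solve all the resulting CSPs. By the two lemmas, one of them is satisfiable exactly when the compression instance has a solution of size at most $k$, and we can then recover such a solution. The factors $2^{O(k)}$ and $k^{O(1)}$ are absorbed in $L^{O(k)}$. ∎

## 7. Consequences and the converse

**Proof of Corollary 2(a) and (b).** The constraint graph of a $(k,q)$-CSP has at most $k+1$ vertices and $k$ edges. Its treewidth is at most $\gamma_0k+o(k)$. Here $\gamma_0=13/75$ by Scott and Sorkin [11] (see also [6]), and $\gamma_0=7/48$ by Gaspers [3].

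An optimal tree decomposition of this graph can be found in time $2^{O(k)}$. Standard dynamic programming then gives
$$\mathrm{CSP}(k,q)\le2^{O(k)}q^{\gamma_0k+o(k)+O(1)}.$$
For every fixed $\varepsilon>0$ we have $L^{O(k)}\le2^{O(k)}q^{\varepsilon k}$ and $o(k)\le\varepsilon k+O(1)$. Take $\varepsilon=(\gamma-\gamma_0)/2$ and apply Theorem 1. ∎

**Proof of Corollary 2(c).** We use the following result, which Koana, Kumabe and Nederlof [7, Theorem 2.2] derive from the 2026 refutations of the Exponential Time Hypothesis.

> Consider a CSP on $M$ Boolean variables. Suppose that each constraint has arity at most $M^{9/10}$ and can be evaluated in time $M^{O(1)}$, and that the arities sum to $O(M)$. Then satisfiability can be decided deterministically in time $2^{O(M/\sqrt{\log M})}$.

Pad a $(k,q)$-CSP to exactly $k+1$ variables. Encode each variable by $w=\lceil\log q\rceil$ bits, so that $M=(k+1)w$. Merge the unary constraints on each variable into one, which also excludes the unused bit strings.

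The arities sum to at most $3M$. Since $q\le k^{O(1)}$, the tables have size $M^{O(1)}$, and each arity is at most $2w\le M^{9/10}$ for large $k$. Fixing bits one at a time turns the decision algorithm into a search algorithm. Hence $\mathrm{CSP}(k,q)\le q^{O(k/\sqrt{\log k})}$. Now apply Theorem 1, absorbing $q^2\le k^{O(1)}$ into $L^{O(k)}$. ∎

**Proof of Proposition 4.** We enforce equalities by cycles of inequalities, in the spirit of the W[1]-hardness proof in [1].

Take a binary CSP over $[q]=\{1,\dots,q\}$ with $\ell\le k$ binary constraints. Handle isolated variables separately, and absorb the unary constraints into the binary relations. It remains to choose a tuple $a_e$ from the relation $F_e\subseteq[q]^2$ of each constraint $e$, so that the tuples agree on shared variables.

Order the occurrences of each variable cyclically. Require the value at each occurrence to be at least the value at the next. This expresses agreement by exactly $2\ell$ comparisons of the form $g(a_e)\ge g'(a_{e'})$, where $g$ and $g'$ are coordinate projections.

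We build an instance with lists, alphabet $[q]^2\times\{0,1\}$, and budget $2\ell$.

- For each $e$, create a clique $K_e$ on $2\ell+1$ vertices, with identity permutations and lists $F_e\times\{0\}$.
- For each comparison, create a path $w_1\cdots w_q$ with identity permutations. Join $w_1$ to all of $K_e$ by the identity. Join $w_q$ to all of $K_{e'}$ by the permutation that flips the last bit. Give $w_i$ the list
$$\{(a,0):i<g(a)\}\cup\{(a,1):i>g'(a)\}.$$

A solution within the budget leaves a vertex in every clique, and so determines tuples $a_e\in F_e$. It must delete a vertex from every path, because the two ends force different last bits. There are $2\ell$ paths, so it deletes exactly one vertex from each and nothing else. Deleting $w_i$ respects the lists exactly when $g'(a_{e'})\le i\le g(a_e)$.

Hence a solution of size $2\ell$ exists if and only if the CSP is satisfiable. Removing the lists gives an instance of size polynomial in $k$ and $q$, with alphabet size $2q^2+2$ and budget at most $2k$. The assumed algorithm solves it in time $f'(k)q^{4\gamma k+O(1)}$. ∎

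## References

[1] R. Chitnis, M. Cygan, M. Hajiaghayi, M. Pilipczuk, M. Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. *SIAM J. Comput.* 45(4), 2016.

[2] M. Cygan, M. Pilipczuk, M. Pilipczuk, J. O. Wojtaszczyk. On multiway cut parameterized above lower bounds. *ACM Trans. Comput. Theory* 5(1), 2013.

[3] S. Gaspers. Path decompositions of sparse graphs via Gaussian sweeps and faster exponential algorithms. arXiv:2611.05146, 2026.

[4] Y. Iwata, M. Wahlström, Y. Yoshida. Half-integrality, LP-branching, and FPT algorithms. *SIAM J. Comput.* 45(4), 2016. Preliminary version by M. Wahlström, SODA 2014.

[5] Y. Iwata, Y. Yamaguchi, Y. Yoshida. 0/1/all CSPs, half-integral $A$-path packing, and linear-time FPT algorithms. FOCS 2018. arXiv:1704.02700.

[6] J. Kneis, D. Mölle, S. Richter, P. Rossmanith. A bound on the pathwidth of sparse graphs with applications to exact algorithms. *SIAM J. Discrete Math.* 23(1), 2009.

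[7] T. Koana, S. Kumabe, J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

[8] S. Kolay, P. Misra, M. S. Ramanujan, S. Saurabh. Faster graph bipartization. *J. Comput. Syst. Sci.* 109, 2020.

[9] D. Lokshtanov, M. S. Ramanujan, S. Saurabh. A linear-time parameterized algorithm for Node Unique Label Cover. ESA 2017. arXiv:1604.08764.

[10] B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. *Oper. Res. Lett.* 32(4), 2004.

[11] A. D. Scott, G. B. Sorkin. Linear-programming design and analysis of fast algorithms for Max 2-CSP. *Discrete Optim.* 4, 2007.
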